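\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathrm{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dl}{\mathtt{l}}
\newcommand{\dr}{\mathtt{r}}
\newcommand{\PB}{\mathrm{P}_{\mathrm{B},\gamma}}
\newcommand{\Pb}{\mathrm{P}_{\mathrm{b}}}
\newcommand{\oz}{\overline{\zeta}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\tf}{t_{\mathrm{f}}}
\newcommand{\tm}{t_{\max}}
\newcommand{\oT}{\overline{\Theta}}

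\title{Finite-Length Scaling for Iteratively Decoded LDPC Ensembles:\\ Beyond the Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the waterfall region of low-density parity-check codes on the binary erasure channel.
Amraoui, Montanari, Richardson and Urbanke proved a Gaussian scaling law for the block erasure
probability and conjectured that a shift of the threshold makes it accurate to $O(n^{-1/3})$.
The best error bound so far was $n^{-1/4+o(1)}$. We prove the conjectured bound for irregular
standard and Poisson ensembles with a nondegenerate critical point. We also determine the term of
order $n^{-1/3}$, which answers a question of Dembo and Montanari. The remaining error is
$O(n^{-1/2}\log^{3/2}n)$, and the formula stays asymptotically exact down to probabilities
$e^{-o(n^{1/3})}$. We find the $n^{-1/3}$ term for several critical points as well. For the bit
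erasure probability the conjecture is false: it misses a term of order $n^{-1/4}$.
\end{abstract}

\section{Introduction}

Density evolution says where the waterfall of an iteratively decoded ensemble lies. A scaling law
says what it looks like at blocklength $n$. Consider the binary erasure channel BEC$(\epsilon)$
and an ensemble with threshold $\epsilon^*$, and put
\[
z:=\sqrt n\,(\epsilon^*-\epsilon),\qquad \phi(s):=\frac{e^{-s^2/2}}{\sqrt{2\pi}},\qquad
Q(w):=\int_w^\infty\phi(s)\,ds .
\]
Let $\PB$ be the probability that the decoder fails on a linear number of bits. For ensembles with
a single critical point, Amraoui, Montanari, Richardson and Urbanke \cite{AMRU} proved that
$\PB\to Q(z/\alpha)$ for fixed $z$. They conjectured the refinement
\begin{equation}\label{eq:conj}
\PB=Q\Big(\frac{z-\beta n^{-1/6}}{\alpha}\Big)\big(1+O(n^{-1/3})\big),
\end{equation}
in which the threshold is lowered by $\beta n^{-2/3}$. They conjectured the same formula,
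multiplied by the fractional size $\nu^*$ of the critical residual graph, for the bit erasure
probability $\Pb$.

The shift has since been confirmed. Dembo and Montanari \cite{DM} obtained it with an error
$n^{-5/26+o(1)}$, and Szczegot \cite{Szc} with an error $n^{-1/4+o(1)}$. Both errors are larger
than the one in (\ref{eq:conj}). Dembo and Montanari expected the next term to be of order exactly
$n^{-1/3}$, and posed its determination as an open problem \cite[Remark 2.4]{DM}.

We show that this term is a correction to the variance:
\begin{equation}\label{eq:main}
\PB=Q\left(\frac{z-\beta n^{-1/6}}{\sqrt{\alpha^2-\kappa\,(\beta/\Omega)^2\,n^{-1/3}}}\right)
\left(1+O\Big(\frac{(z^2+\log n)^{3/2}}{\sqrt n}\Big)\right).
\end{equation}
Here $\Omega$ and $\kappa$ are positive universal constants. Thus the waterfall is slightly steeper
than (\ref{eq:conj}) predicts, and no new ensemble parameter is needed to say by how much. The
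estimate is uniform for $|z|\le n^{1/6}$. This is relevant to code design, where scaling laws are
used at small erasure probabilities and so at large $z$.

Optimized ensembles often have several critical points. For these we obtain the corresponding
multivariate formula, with the weaker error $O(n^{-3/8}\log n)$. We also show that $\Pb$ exceeds
$\nu^*\PB$ by a term of order $n^{-1/4}$, so the bit version of (\ref{eq:conj}) fails. Expurgated
ensembles and degenerate critical points are not treated.

\subsection{Connected Work and Outline}

The closest results are \cite{DM} and \cite{Szc}, both for fixed $z$. The first treats left-regular
Poisson ensembles and indicates that its method extends to others. The second treats general
density dependent chains with finitely many critical times, and applies the result to irregular
Poisson ensembles of minimum left degree at least three. That the residual graph fluctuates on the
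scale $n^{3/4}$ was observed in \cite[Remark 2.6]{DM}; our result on $\Pb$ is a quantitative form
of this observation. Closed expressions for $\alpha$ and, conjecturally, for $\beta$ are given in
\cite{AMU}.

Our proof draws on two older lines of work. The first is Kurtz's strong approximation of density
dependent chains \cite{Kur,EK}, which rests on the coupling of Koml\'os, Major and Tusn\'ady
\cite{KMT}. It does not directly give a Gaussian process to the accuracy we need, because some
transition rates of the decoder vanish at the critical point. We deal with this by rotating the
driving noise. The second concerns the maximum of a Gaussian process whose mean has a maximum
\cite{Bar,DS,Dan,Gro}. In particular, Barbour \cite{Bar} showed that for a Wiener process and a
sharply curved boundary a corrected normal law is accurate to order $n^{-1/2}\log n$. That result
is the prototype of Section~\ref{sec:shift}, where we give a direct argument covering the processes
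that arise here, relative errors, and several minima.

Section~\ref{sec:review} fixes the notation and Section~\ref{sec:results} states the results.
Section~\ref{sec:variance} replaces the decoder by a Gaussian process and defines $\alpha$.
Section~\ref{sec:shift} computes the corrections. The longer technical proofs are in the appendices.

\section{Review}\label{sec:review}

\subsection{Ensembles and Channel Models}

The left degree distribution $\lambda$, from the edge perspective, is a polynomial with
$\lambda(0)=0$. Let $L_i$ be the fraction of variable nodes of degree $i$, let
$L(y)=\sum_iL_iy^i$, and let $\dl=L'(1)$ be the average degree. Then $L'=\dl\lambda$.

In the \emph{standard} ensemble the right degree distribution $\rho$ is a polynomial, the largest
check degree is $\dr$, and the $\dl n$ variable sockets are matched uniformly to the check sockets.
In the \emph{Poisson} ensemble of rate $r=1-\bar r\in[0,1)$, each variable socket independently
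picks one of $n\bar r$ checks uniformly, and $\rho(x)=e^{\dl(x-1)/\bar r}$. Degrees count multiple
edges, and $n$ runs over the lengths for which all node counts are integers.

The channel is either BEC$(\epsilon)$ or BEC$(n,n\epsilon)$. The latter erases a uniformly chosen
set of exactly $n\epsilon$ bits. Everything below holds for both ensembles and both channels.

\subsection{Decoding}

The residual graph consists of the variable nodes that are still erased, together with their edges.
Let $N$ be its number of edges and $S$ its number of checks of degree one. A decoding step selects
a check of degree one and deletes its neighbor with all incident edges. It is convenient to perform
these steps in continuous time, at rate $N$. Decoding ends at the first time $\tf$ at which $S=0$.
What remains is a stopping set, that is, a set of variable nodes to which no check is joined by
exactly one edge. Its expected size divided by $n$ is $\Pb$.

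\subsection{Density Evolution}

Put $y=e^{-t}$, $x=\epsilon\lambda(y)$ and $h_\epsilon(y)=y-1+\rho(1-\epsilon\lambda(y))$.
Density evolution \cite{LMSS} predicts $n\nu_\epsilon(t)$ variable nodes and $n\sigma_\epsilon(t)$
checks of degree one at time $t$, where
\begin{equation}\label{eq:de}
\nu_\epsilon(t)=\epsilon L(y),\qquad \sigma_\epsilon(t)=\dl\,x\,h_\epsilon(y).
\end{equation}
The threshold $\epsilon^*$ is the supremum of the $\epsilon$ with $h_\epsilon>0$ on $(0,1]$. We drop
the subscript when $\epsilon=\epsilon^*$. The \emph{critical points} are the zeros
$y_1^*>\dots>y_q^*$ of $h$ in $(0,1)$, and the critical times are $t_i^*=-\log y_i^*$. We assume
throughout that $q\ge1$ and
\begin{equation}\label{eq:assume}
0<\epsilon^*<1,\qquad \epsilon^*\lambda'(0)\rho'(1)<1,\qquad h''(y_i^*)>0\quad(1\le i\le q).
\end{equation}
The second condition says that the stability condition does not determine the threshold. The third
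is the quadratic tangency that is also used in \cite[Section 5]{AMRU} and in \cite{DM,Szc}. Without
it the shift parameter is infinite. Some variable nodes have degree at least three, for otherwise
$h$ would be convex with $h(0)=0<h'(0)$ and would have no positive zero.

Let $\nu^*=\nu(t_q^*)$. For a fixed $\gamma\in(0,1)$, let $\PB$ be the probability that at least
$\gamma\nu^*n$ bits remain erased.

Put $a(t)=-\partial_\epsilon\sigma_\epsilon(t)|_{\epsilon=\epsilon^*}$. At a critical point write
$x^*=\epsilon^*\lambda(y^*)$, evaluate $\lambda$, $h$ and their derivatives at $y^*$, and evaluate
$\rho'$ at $1-x^*$. Then $\epsilon^*\lambda'\rho'=1$. We attach to this point the positive numbers
\begin{equation}\label{eq:params}
a:=a(t^*)=\dl x^*\lambda\rho',\qquad F:=\sigma''(t^*)=\dl x^*y^{*2}h'',\qquad
g:=\dl x^*y^*\frac{\lambda\lambda''}{\lambda'^2},
\end{equation}
\begin{equation}\label{eq:b}
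b:=\frac{g^{2/3}}{F^{1/3}a}=\left(\frac{\epsilon^*\lambda''^2}{\dl^2\lambda^3\lambda'h''}\right)^{1/3}.
\end{equation}
A subscript $i$ refers to the $i$th critical point.

\begin{example}[Regular Ensembles]\label{ex:regular}
Let the left side be regular of degree at least three, and let the right side be Poisson or regular
of degree at least three. Solving $h_\epsilon(y)=0$ for $\epsilon$ gives a Laurent series in $y$ with
positive coefficients. It has positive second derivative in $\log y$ and an interior minimum, so
(\ref{eq:assume}) holds with $q=1$. For the $(3,6)$ ensemble, $\epsilon^*\approx0.42944$ and
$y^*\approx0.77895$, and (\ref{eq:b}) gives $b\approx0.61695$. This matches the value of
$\beta/\Omega$ tabulated in \cite{AMRU}.
\end{example}

\section{Main Results and Discussion}\label{sec:results}

Let $W$ be a two-sided standard Brownian motion. The function $\theta^2/2+W(\theta)$ attains its
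minimum $-M$ at an almost surely unique point $\Theta$. Define
\[
\Omega:=\E M,\qquad \kappa:=\E|\Theta|-\Var M .
\]
The first constant is the one in \cite{AMRU,DM}, and $\Omega=0.99619\ldots$ \cite{DS,JLM}. We prove
in Lemma~\ref{lem:bm} that $0<\kappa<\Omega^2$. The shift parameter is $\beta:=\Omega b$. The variance
parameter $\alpha>0$ is given by covariance evolution, see (\ref{eq:alpha}). It depends on the
channel model, whereas $b$ does not.

\subsection{Ensembles with a Single Critical Point}

\begin{theorem}[Scaling of the Block Erasure Probability]\label{thm:block}
Assume (\ref{eq:assume}) with $q=1$. As $n\to\infty$, uniformly for $|z|\le n^{1/6}$,
\[
\PB=Q\left(\frac{z-\beta n^{-1/6}}{\sqrt{\alpha^2-\kappa b^2n^{-1/3}}}\right)
\left(1+O\Big(\frac{(z^2+\log n)^{3/2}}{\sqrt n}\Big)\right).
\]
If $\lambda'(0)=0$ and $z$ is bounded, the same formula holds for the probability that any bit
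remains erased.
\end{theorem}

In particular $\alpha$ is the constant of the basic scaling law, and (\ref{eq:conj}) holds. Since
$\kappa>0$, the exponent $1/3$ in (\ref{eq:conj}) cannot be improved for any fixed $z\ne0$.

\begin{corollary}[Cores of Random Hypergraphs]
Take $n$ hyperedges, each a list of $l\ge3$ independent uniform choices among
$m=\lfloor n\varrho_c+s\sqrt n\rfloor$ vertices, where $\varrho_c$ is the critical ratio and $s$ is
fixed. Let $\alpha_l,\beta_l$ be the constants of \cite[Theorem 2.3]{DM}, and let $w=s/\alpha_l$. The
probability that the $2$-core is nonempty is
\[
Q(w)+\beta_l\Omega\,\phi(w)\,n^{-1/6}+\tfrac12\beta_l^2(\Omega^2-\kappa)\,w\,\phi(w)\,n^{-1/3}
+O(n^{-1/2}\log^{3/2}n).
\]
\end{corollary}

\begin{proof}
This is the Poisson ensemble of length $m$ and rate $0$ with exactly $n$ erasures. We have
$\epsilon^*=1/\varrho_c$ and $z=s\varrho_c^{-3/2}+O(n^{-1/2})$. Expanding Theorem~\ref{thm:block}
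gives the formula with $\alpha\varrho_c^{3/2}$ and $b\varrho_c^{-1/6}/\alpha$ in place of $\alpha_l$
and $\beta_l$. The cited theorem states the first two terms with error $o(n^{-1/6})$, so the
constants agree.
\end{proof}

\begin{theorem}[Scaling of the Bit Erasure Probability]\label{thm:bit}
Assume (\ref{eq:assume}) with $q=1$, and let $\chi=\dl x^*\sqrt{2\alpha\lambda\rho'/h''}$. Uniformly for
bounded $z$,
\[
\Pb=\nu^*\PB+\chi\,n^{-1/4}\int_0^\infty\sqrt s\;\phi\Big(s+\frac z\alpha\Big)\,ds+O(n^{-3/8}\log n).
\]
\end{theorem}

The middle term is positive. Hence the bit version of (\ref{eq:conj}) fails for every one of these
ensembles.

Here is an informal account of $\kappa$. The minimum of $S$ is its value at $t^*$, which fluctuates on
the scale $n^{1/2}$, less a dip proportional to $n^{1/3}M$. The mean of the dip is the shift. If the
two contributions were independent, the variance would grow by a multiple of $n^{2/3}\Var M$. But the
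noise just before $t^*$ enters both. Conditioning on the value at $t^*$ therefore adds to the parabola
a small kink, proportional to $|\theta|$. This produces a negative covariance, also of order $n^{2/3}$,
and accounts for $\E|\Theta|$. The Gaussian Poincar\'e inequality shows that the second effect is the
larger one.

\subsection{Ensembles with Several Critical Points}

\begin{theorem}[Scaling with Several Critical Points]\label{thm:multi}
Assume (\ref{eq:assume}), and let $(\alpha_{ij})$ be the positive definite matrix in (\ref{eq:alpha}).
Let $\mathcal N$ be a centered Gaussian vector with covariance
$(\alpha_{ij})-\kappa n^{-1/3}\operatorname{diag}(b_1^2,\dots,b_q^2)$. Uniformly for bounded $z$,
\[
\PB=1-\prob\{\mathcal N_i<z-\beta_in^{-1/6}\text{ for all }i\}+O(n^{-3/8}\log n).
\]
\end{theorem}

The three theorems are proved in Sections~\ref{sec:pfblock}--\ref{sec:pfmulti}.

\section{Computation of the Variance Parameter}\label{sec:variance}

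From now on $|z|\le n^{1/6}$, $n$ is large, and
\[
\ell:=z^2+\log n,\qquad \delta:=\sqrt{\ell/n}=O(n^{-1/3}),\qquad \eta:=\ell^{3/2}/\sqrt n=O(1).
\]
Positive constants $c,C,C_0,\dots$ do not depend on $n$ or $z$. We write $\xi\prec s$, or
$\xi=O_\prec(s)$, if for every $K$ there is a $C$ with $\prob\{|\xi|>Cs\}=O(e^{-K\ell})$. Since
$\ell\ge\log n$, uniform bounds of this kind survive a maximum over polynomially many variables.
Within a proof we fix $K\ge1$, allow constants to depend on it, and call events of probability
$O(e^{-K\ell})$ \emph{negligible}. We also fix $\tm>t_q^*$ with $\nu(\tm)<\gamma\nu^*$.

\subsection{The Decoder as a Markov Chain}

Let $V_i$ and $R_j$ count the residual variable nodes of degree $i$ and checks of degree $j$. Put
$T=\sum_{j\ge2}R_j$ and $H=\sum_{j\ge2}jR_j$. The state is $X=(V,R)\in\Z^d$. Here
$V=(V_i)_{i:L_i>0}$, while $R=(R_2,\dots,R_\dr)$ in the standard case and $R=(T,H)$ in the Poisson
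case. Both $N=\sum_iiV_i$ and $S=N-H=:\bc\cdot X$ are linear in $X$.

Let $\oz_\epsilon(t)\in\R^d$ have variable coordinates $\epsilon L_iy^i$. Its check coordinates are
$\E R/n$, computed as if the checks had independent residual degrees: binomial$(j,x)$ for a check of
original degree $j$, or Poisson$(\dl x/\bar r)$ in the Poisson ensemble. At this point $N/n=\dl xy$ and
$H/n=\dl x(1-\rho(1-x))$, so $\bc\cdot\oz_\epsilon=\sigma_\epsilon$. The next two lemmas are proved in
Appendix~\ref{app:chain}.

\begin{lemma}[Transition Rates]\label{lem:rates}
$X$ is a Markov chain with finitely many jump types $k$ and increments $\Delta_k$. There are a
neighborhood $\mathcal U$ of $\oz([0,\tm])$ and compactly supported smooth functions
$\pi_k:\R^d\to\R$ with the following properties.
\begin{enumerate}
\item[I.] If $X/n\in\mathcal U$ and $S>0$, jump $k$ has rate $n\pi_k(X/n)+O(1)$.
\item[II.] On $\mathcal U$, $\pi_k(\zeta)$ is a nonnegative integer power of $\bc\cdot\zeta$ times a
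smooth function bounded below by a positive constant. The power is zero for some $k$ with
$\bc\cdot\Delta_k\ne0$.
\item[III.] Let $f=\sum_k\pi_k\Delta_k$. For $\epsilon$ near $\epsilon^*$ we have
$\frac{d}{dt}\oz_\epsilon=f(\oz_\epsilon)$ on $[0,\tm]$.
\item[IV.] At each critical time, $\sum_k(\bc\cdot\Delta_k)^2\pi_k(\oz(t^*))=g$.
\end{enumerate}
\end{lemma}

We let $\pi_k$ be negative where $\bc\cdot\zeta<0$. The decoder never goes there, and this choice keeps
$f$ smooth.

\begin{lemma}[Initial Condition]\label{lem:init}
There is a centered Gaussian vector $U_0$, whose law does not depend on $n$ or $z$, and a lattice
rounding $X_0'=n\oz_\epsilon(0)+\sqrt nU_0+O(1)$ with the following property. Outside a negligible event
$X_0'$ is a possible initial state, and for every functional $0\le\Phi\le1$ of the trajectory
\[
\E\Phi=(1+O(\eta))\,\E'\Phi+O(e^{-K\ell}),
\]
where $\E'$ refers to the chain started from $X_0'$.
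\end{lemma}

We have $Q(z/\alpha+O(1))\ge e^{-C\ell}$ with $C$ independent of $K$. So for $K$ large, negligible
events and the change of initial condition are both absorbed in the error terms of our theorems. We
start the chain from $X_0'$ from now on.

\subsection{Covariance Evolution and Strong Approximation}

Let $\Sigma(\zeta)$ be the matrix with columns $\sqrt{\pi_k(\zeta)_+}\,\Delta_k$, and let
$\bp(\zeta)=\Sigma(\zeta)^T\bc$. Write $\Sigma_t$, $\bp_t$ and $A_t$ for $\Sigma$, $\bp$ and the Jacobian
of $f$ at $\oz(t)$. The zeros of $\sigma$ on $[0,\tm]$ are nondegenerate, so $\sqrt\sigma$ is Lipschitz.
By Lemma~\ref{lem:rates}, $\Sigma_t$ and $\bp_t$ are Lipschitz too, and $|\bp_{t^*}|^2=g$. Let $B$ be a
standard vector Brownian motion independent of $U_0$, and define
\[
dU=A_tU\,dt+\Sigma_t\,dB,\qquad U(0)=U_0,\qquad G=\bc\cdot U,
\]
\begin{equation}\label{eq:cS}
\cS(t)=n\sigma(t)+\sqrt n\,\big(z\,a(t)+G(t)\big).
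\end{equation}
The covariance $\mathsf U$ of $U$ solves the covariance evolution equation
$\dot{\mathsf U}=A\mathsf U+\mathsf UA^T+\Sigma\Sigma^T$. We set
\begin{equation}\label{eq:alpha}
v_i=\Var G(t_i^*),\qquad \alpha_i=\frac{\sqrt{v_i}}{a_i},\qquad
\alpha_{ij}=\frac{\E[G(t_i^*)G(t_j^*)]}{a_ia_j}.
\end{equation}
Since $g_i>0$, the variable $G(t_i^*)$ has positive variance given the process up to any earlier time.
Hence $(\alpha_{ij})$ is positive definite. The reflection principle, a union bound and Gronwall's lemma
give, on $[0,\tm]$,
\begin{equation}\label{eq:modulus}
\sup_t|U(t)|\prec\sqrt\ell,\qquad \sup_{t,t'}\frac{|U(t)-U(t')|}{\sqrt{|t-t'|+1/n}}\prec\sqrt\ell .
\end{equation}

\begin{proposition}[Strong Approximation]\label{prop:strong}
$X$ and $U$ can be constructed on one probability space so that the following hold, with suprema over
$t\le\min(\tf,\tm)$.
\begin{enumerate}
\item[I.] $\sup|X(t)-n\oz(t)|\prec\sqrt{n\ell}$.
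\item[II.] $\sup|S(t)-\cS(t)|\prec n^{1/8}\ell^{7/8}$.
\item[III.] If $q=1$ and $C_0$ is fixed, the supremum in II restricted to $|t-t^*|\le C_0\sqrt\delta$ is
$O_\prec(\ell)$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:strong}. To apply it, let $J_i=\{t:|t-t_i^*|\le C_0\sqrt\delta\}$ and
$J=\bigcup_iJ_i$, and discard a negligible event. If $\tf\le\tm$, part I gives $\sigma(\tf)=O(\delta)$.
Then $\tf\in J$ for $C_0$ large, and more than $\gamma\nu^*n$ bits remain. If $\tf>\tm$, fewer than
$\gamma\nu^*n$ bits remain and $S>0$ on $J$. So the event counted by $\PB$ is $\{\tf\in J\}$, and
\begin{equation}\label{eq:sandwich}
\{\min_J\cS\le-s_n\}\subseteq\{\tf\in J\}\subseteq\{\min_J\cS\le s_n\}.
\end{equation}
Here $s_n=C\ell$ if $q=1$, and $s_n=Cn^{1/8}\ell^{7/8}$ in general.

\section{Computation of the Shift and of the Variance Correction}\label{sec:shift}

\subsection{The General Approach}

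For $\psi\in\R^2$ put $|\psi|=|\psi_1|+|\psi_2|$ and
\[
m(\psi)=\min_{\theta\in\R}\big\{\theta^2/2+W(\theta)+\psi_1\theta+\psi_2|\theta|\big\}.
\]
Thus $m(0)=-M$. The following lemma is proved in Appendix~\ref{app:bm}.

\begin{lemma}[Brownian Motion on a Parabola]\label{lem:bm}
Fix $x_0>0$.
\begin{enumerate}
\item[I.] There is a function $\oT$ of $W$, with $\prob\{\oT>s\}\le Ce^{-cs^3}$, such that for
$|\psi|\le x_0$ all minimizers lie in $[-\oT,\oT]$. In particular $m$ is $\oT$-Lipschitz on this set.
Also $\prob\{M>s\}\le Ce^{-cs^{3/2}}$.
\item[II.] For $0\le x\le x_0$ there is a function $\cR(x)\le4x\oT$ of $W$, with $\E\cR(x)=x^2$, such that
\[
0\le-M+\psi_1\Theta+\psi_2|\Theta|-m(\psi)\le\cR(x)\qquad\text{for all }|\psi|\le x.
\]
\item[III.] $0<\kappa<\Omega^2$.
\end{enumerate}
\end{lemma}

We separate the values of $G$ at the critical times from its local fluctuations by resampling them.
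Let $Y_i=G(t_i^*)/\sqrt{v_i}$, let $\mathsf R$ be the covariance of $Y=(Y_i)$, and let
$\Gamma(t)=\E[G(t)Y]$. Let $Y'$ be a copy of $Y$ independent of $(U_0,B)$. The Gaussian process
$G-\Gamma\cdot\mathsf R^{-1}Y$ is independent of $Y$. Therefore
\[
\cS'(t):=\cS(t)+\sqrt n\;\Gamma(t)\cdot\mathsf R^{-1}(Y'-Y)
\]
has the same law as $\cS$. Extend $B$ to all real times, independently of $(U_0,Y')$, and put
\[
w_i=\frac z{\alpha_i},\qquad \tau_i=\Big(\frac{g_i}{F_i^2n}\Big)^{1/3},\qquad
\mu_i=\frac{b_i}{\alpha_i}n^{-1/6},\qquad
W_i(\theta)=\frac{\bp_{t_i^*}\cdot\big(B(t_i^*+\tau_i\theta)-B(t_i^*)\big)}{\sqrt{g_i\tau_i}} .
\]
Each $W_i$ is a two-sided standard Brownian motion. Let $m_i,M_i,\Theta_i,\cR_i$ be the quantities
associated with it. Note that $\mu_i\sqrt\ell=O(\eta^{1/3})=O(1)$.

\begin{lemma}[Distribution of the Minimum]\label{lem:min}
For each $i$,
\begin{equation}\label{eq:min}
\frac{\min_{J_i}\cS'}{\sqrt{nv_i}}=w_i+Y_i'+\mu_i\,m_i(\mu_i\Psi_i)+O_\prec(\ell/\sqrt n).
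\end{equation}
Here $\Psi_{i,1}$ is a fixed linear function of $z$, $Y'$ and $U(t_1^*),\dots,U(t_q^*)$, and
$\Psi_{i,2}=\frac12(\mathsf R^{-1}(Y-Y'))_i$. Moreover, if $\mathcal L$ is a fixed linear function of
$U(t_1^*),\dots,U(t_q^*)$, then
\begin{equation}\label{eq:decor}
\big|\E[\mathcal L\Theta_i]\big|+\big|\E[\mathcal L|\Theta_i|]\big|=O\big((\ell/n)^{1/6}\big),\qquad
\operatorname{Cov}(M_i,M_j)=O(1/n)\quad(i\ne j).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(t',t)$ be the propagator of the equation $\dot U=A_tU$. The It\^o isometry gives
\[
\frac{d\Gamma_j}{dt}=\bc^TA_t\,\E[U(t)Y_j]
+\mathbf 1\{t<t_j^*\}\,\frac{\bc^T\Phi(t_j^*,t)\Sigma_t\bp_t}{\sqrt{v_j}} .
\]
This derivative is Lipschitz on either side of $t_j^*$, and it jumps there by $-g_j/\sqrt{v_j}$. Hence,
for some constants $\Gamma_{ij}$,
\begin{equation}\label{eq:kink}
\Gamma_j(t_i^*+u)=\sqrt{v_i}\,\mathsf R_{ij}+\Gamma_{ij}u-\mathbf 1\{i=j\}\frac{g_i}{2\sqrt{v_i}}|u|+O(u^2).
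\end{equation}
In particular $\cS'(t_i^*)=\sqrt{nv_i}\,(w_i+Y_i')$.

We first locate the minimum. By (\ref{eq:modulus}), outside a negligible event,
\[
\cS'(t_i^*+u)-\cS'(t_i^*)\ge cnu^2-C\sqrt{n\ell(|u|+1/n)}\qquad\text{on }J_i .
\]
So the minimum is attained in $|u|\le u_0:=C_2(\ell/n)^{1/3}$ if $C_2$ is large. This interval lies in
$J_i$ for large $n$. On it, (\ref{eq:modulus}) and the Lipschitz continuity of $A_t$ and $\bp_t$ give,
uniformly,
\[
G(t_i^*+u)=G(t_i^*)+u\,\bc^TA_{t_i^*}U(t_i^*)+\sqrt{g_i\tau_i}\,W_i(u/\tau_i)+O_\prec(\sqrt\ell\,u_0^{3/2}).
\]
Insert this, (\ref{eq:kink}) and the Taylor expansions of $\sigma$ and $a$ into $\cS'$. The errors are of
order $\sqrt{n\ell}\,u_0^{3/2}$, $\sqrt{n\ell}\,u_0^2$ and $nu_0^3$, and each is $O(\ell)$. Now use
\[
\sqrt{n/v_i}\,F_i\tau_i^2=\sqrt{g_i\tau_i/v_i}=\mu_i
\]
to obtain, for $|\theta|\le u_0/\tau_i$,
\[
\frac{\cS'(t_i^*+\tau_i\theta)}{\sqrt{nv_i}}=w_i+Y_i'
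+\mu_i\Big[\frac{\theta^2}2+W_i(\theta)+\mu_i\Psi_{i,1}\theta+\mu_i\Psi_{i,2}|\theta|\Big]+O_\prec(\ell/\sqrt n).
\]
We have $\mu_i\Psi_i\prec1$, and $u_0/\tau_i$ is a constant multiple of $C_2\ell^{1/3}$. By
Lemma~\ref{lem:bm}.I, for $C_2$ large and outside a negligible event, the bracket attains its global
minimum in this range. This proves (\ref{eq:min}).

For (\ref{eq:decor}), replace $-M_i$ and $\Theta_i$ by the minimum and the minimizer over
$|\theta|\le u_0/\tau_i$. By Lemma~\ref{lem:bm}.I this changes them by $O(1/n)$ in $L^2$ if $C_2$ is large.
The new variables depend only on the increments of $B$ on $[t_i^*-u_0,t_i^*+u_0]$, so they are independent
for distinct $i$. Finally, $\mathcal L$ is a linear function of $U_0$ plus a Wiener integral with a bounded
kernel. The part of the integral over that interval has $L^2$ norm $O(\sqrt{u_0})$. The rest is centered
and independent of those increments.
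\end{proof}

\subsection{Application to the Block Erasure Probability}\label{sec:pfblock}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
We drop the index $i$. Let $\Psi^\circ$ be $\Psi$ with $Y'$ replaced by $-w$. It is independent of $Y'$,
and $\Psi_2^\circ=(Y+w)/2$. Choose $x=C\mu\sqrt\ell=O(1)$ so that $\mu\max(|\Psi|,|\Psi^\circ|)>x$ is
negligible, and set
\[
\psi=\mu\Psi^\circ\,\mathbf 1\{\mu|\Psi^\circ|\le x\},\qquad \Xi=w+Y'+\mu\,m(\psi).
\]
Lemma~\ref{lem:bm}.I gives $\oT\prec\ell^{1/3}$ and $m(\psi)\prec\ell^{2/3}$. By (\ref{eq:min}), outside a
negligible event,
\[
\Big|\frac{\min_J\cS'}{\sqrt{nv}}-\Xi\Big|\le C\mu^2\ell^{1/3}|w+Y'|+C\mu^3\ell\le\tfrac12|\Xi|+C'\mu^3\ell .
\]
The last step uses $|w+Y'|\le|\Xi|+\mu|m(\psi)|$. By (\ref{eq:sandwich}), $\prob\{\tf\in J\}$ therefore
lies between the two numbers $\prob\{\Xi\le\mp C\mu^3\ell\}$, up to $O(e^{-K\ell})$. Integrating over $Y'$,
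these numbers are
\[
\E\,Q(w'+\mu D),\qquad\text{where}\quad w'=w-\mu\Omega,\quad D=m(\psi)+\Omega\pm C\mu^2\ell .
\]

We need three facts about $D$. Lemma~\ref{lem:bm}.II gives
$\E D=\E[\psi_1\Theta+\psi_2|\Theta|]+O(\mu^2\ell)$. By Cauchy--Schwarz, removing the truncation from $\psi$
costs $O(\mu\delta)$. Then (\ref{eq:decor}), $\E\Theta=0$ and $\E\Psi_2^\circ=w/2$ give
\[
\E D=\tfrac12\mu w\,\E|\Theta|+O(\mu^2\ell).
\]
Next, $|D-(\Omega-M)|\le x\oT+C\mu^2\ell$. So for each fixed $C$,
\[
\E D^2=\Var M+O(\mu\sqrt\ell),\qquad \E e^{C|D|}=O(1).
\]

Now $|w'|\le C\sqrt\ell$, $\phi(w')\le C\sqrt\ell\,Q(w')$ and $\phi(w'+s)\le\phi(w')e^{|w's|}$. Hence
\begin{equation}\label{eq:Qder}
|Q^{(j)}(w'+s)|\le C\ell^{j/2}e^{C\sqrt\ell|s|}\,Q(w'),\qquad j=1,2,3,\quad s\in\R .
\end{equation}
Since $\mu\sqrt\ell=O(1)$ and $\mu^3\ell^{3/2}=O(\eta)$, Taylor's formula yields
\begin{align*}
\E\,Q(w'+\mu D)&=Q(w')-\mu\phi(w')\,\E D+\tfrac12\mu^2w'\phi(w')\,\E D^2+O(\eta\,Q(w'))\\
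&=Q(w')-\tfrac12\kappa\mu^2w'\phi(w')+O(\eta\,Q(w')).
\end{align*}
The argument of $Q$ in the theorem is
\[
\widehat w=w'(1-\kappa\mu^2)^{-1/2}=w'+\tfrac12\kappa\mu^2w'+O(\mu^4\sqrt\ell).
\]
By (\ref{eq:Qder}) and $\mu^4\ell^2=O(\eta)$, $Q(\widehat w)$ has the same expansion. Also
$Q(w')=O(Q(\widehat w))$, because $|\widehat w-w'|\sqrt\ell=O(1)$. This proves the formula for $\PB$. For the
last sentence of the theorem, take $\gamma$ small and apply Lemma~\ref{lem:small}.
\end{proof}

\subsection{Application to the Bit Erasure Probability}

\begin{proof}[Proof of Theorem~\ref{thm:bit}]
By Theorem~\ref{thm:block}, changing $\gamma$ changes $\PB$ by $O(\eta)$. So we may take $\gamma$ as small as
Lemma~\ref{lem:small} requires, and failures on fewer than $\gamma\nu^*n$ bits then contribute $O(1/n)$ to
$\Pb$. On $\{\tf\in J\}$, Proposition~\ref{prop:strong}.I shows that the fraction of bits left is
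\[
\nu(\tf)+O_\prec(\delta)=\nu^*+\dl x^*y^*(t^*-\tf)+O_\prec(\delta).
\]
Put $c_n=(2/F)^{1/2}n^{-1/4}$ and $\Upsilon=c_n^{-1}(t^*-\tf)\mathbf 1\{\tf\in J\}$. Then
\begin{equation}\label{eq:bit}
\Pb=\nu^*\PB+\dl x^*y^*c_n\,\E\Upsilon+O(\eta).
\end{equation}
Let $D=-\sqrt v\,(w+Y)$ and $\iota=n^{-1/8}\log n$. By Proposition~\ref{prop:strong}.III, (\ref{eq:cS}) and
(\ref{eq:modulus}), outside a negligible event,
\[
\big|n^{-1/2}S(t^*+u)-(u/c_n)^2+D\big|<\iota\qquad\text{whenever }t^*+u\in J\text{ and }t^*+u\le\tf .
\]
Taking $C_0$ large, we may also assume $c_n\sqrt{D_+}\le C_0\sqrt\delta$.

Since $S(\tf)=0$, we get $|\Upsilon|\le\sqrt{(D+\iota)_+}$. If $D>\iota$, the decoder must stop before
$u=-c_n\sqrt{D-\iota}$, where $S$ would be negative. In that case $\Upsilon\ge\sqrt{D-\iota}$. Treating
$D>\iota$, $|D|\le\iota$ and $D<-\iota$ in turn gives
\[
|\Upsilon-\sqrt{D_+}|\le3\iota\,|D|^{-1/2}.
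\]
Since $D$ is Gaussian with variance $v$, we have $\E|D|^{-1/2}=O(1)$. Therefore
\[
\E\Upsilon=v^{1/4}\int_0^\infty\sqrt s\,\phi(s+w)\,ds+O(\iota).
\]
Insert this into (\ref{eq:bit}) and use $\sqrt v=\alpha a$ and (\ref{eq:params}).
\end{proof}

\subsection{Application to Several Critical Points}\label{sec:pfmulti}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
By Lemmas~\ref{lem:min} and \ref{lem:bm}.II, outside a negligible event, $\min_{J_i}\cS'/\sqrt{nv_i}$ differs
from
\[
w_i+Y_i'-\mu_iM_i+\mu_i^2\big(\Psi_{i,1}\Theta_i+\Psi_{i,2}|\Theta_i|\big)
\]
by at most $\mu_i\cR_i(C\mu_i\sqrt\ell)+C\ell/\sqrt n$. The displayed expression is affine in $Y'$, and the
error bound does not involve $Y'$. Put $w_i'=w_i-\mu_i\Omega$. By (\ref{eq:sandwich}), up to $O(\eta)$ the
number $1-\PB$ lies between the two probabilities
\begin{equation}\label{eq:orthant}
\prob\{w'+\mathbf d^\pm+(I+\mathsf A)Y'>0\text{ in every coordinate}\}.
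\end{equation}
Here $\mathsf A$ collects the coefficients of $Y'$ in the terms with $\mu_i^2$, and
\[
\mathbf d_i^\pm=\mu_i(\Omega-M_i)+\mu_i^2\big(\Psi_{i,1}\Theta_i+\Psi_{i,2}|\Theta_i|\big)\big|_{Y'=0}
\pm\big(\mu_i\cR_i(C\mu_i\sqrt\ell)+Cn^{-3/8}\ell\big).
\]
Both $\mathsf A$ and $\mathbf d=\mathbf d^\pm$ are functions of $(U_0,B)$. Given $(U_0,B)$, the vector in
(\ref{eq:orthant}) is Gaussian with mean $w'+\mathbf d$ and covariance $\mathsf R+\mathsf C$, where
$\mathsf C=\mathsf{AR}+\mathsf{RA}^T+\mathsf{ARA}^T$.

In every $L^p$ with $p<\infty$ we have $\mathbf d=O(n^{-1/6})$ and $\mathsf A=O(n^{-1/3})$. Let
$\mathsf M=\operatorname{diag}(\mu_i^2)$. From $\E\Theta_i=0$ and the form of $\Psi_{i,2}$ we get
$\E\mathsf A=-\frac12\E|\Theta|\,\mathsf{MR}^{-1}$. Together with Lemma~\ref{lem:bm}.II and (\ref{eq:decor}),
this gives
\begin{gather*}
\E\mathbf d=O(n^{-3/8}\ell),\qquad \E[\mathbf{dd}^T]=(\Var M)\,\mathsf M+O(\delta),\\
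\E\mathsf C=-\E|\Theta|\,\mathsf M+O(n^{-2/3}).
\end{gather*}

Let $\mathcal P(\mathbf d,\mathsf C)$ be the mass that this Gaussian law gives to the positive orthant. It is
bounded by $1$, and it is smooth near $(0,0)$ because $\mathsf R$ is nonsingular. By the heat equation, its
derivative in $\mathsf C$ is half its Hessian in $\mathbf d$. So for all admissible arguments,
\[
\mathcal P(\mathbf d,\mathsf C)=\mathcal P(0,0)+\nabla\mathcal P\cdot\mathbf d
+\tfrac12\operatorname{tr}\big[\nabla^2\mathcal P\,(\mathbf{dd}^T+\mathsf C)\big]
+O\big(|\mathbf d|^3+|\mathbf d|\|\mathsf C\|+\|\mathsf C\|^2\big),
\]
with derivatives in $\mathbf d$ taken at $(0,0)$. Taking expectations, (\ref{eq:orthant}) equals
$\mathcal P(0,-\kappa\mathsf M)+O(n^{-3/8}\ell)$. Multiplying the $i$th coordinate by $\alpha_i$ gives the
stated form.
\end{proof}

\appendix

\section{Transition Rates and Initial Condition}\label{app:chain}

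We use the lattice local limit theorem with one Edgeworth term \cite[\S22]{BR} in the following form.
Let $\Xi$ be a sum of $n'$ i.i.d.\ vectors in $\Z^p$ with exponential moments, and suppose that the
differences of their possible values generate $\Z^p$. At lattice points $s$ within $O(1)$ of $\E\Xi$,
\begin{equation}\label{eq:llt}
\prob\{\Xi=s\}=\det(2\pi\operatorname{Cov}\Xi)^{-1/2}\,(1+O(1/n')).
\end{equation}
The estimate is uniform when the law ranges over a compact part of an exponential family.

\begin{proof}[Proof of Lemma~\ref{lem:rates}]
Remove the edges of a decoding step one at a time. In the standard ensemble, the remaining sockets stay
uniformly matched. In the Poisson ensemble, reveal of each check only whether its degree is $0$, $1$ or at
least $2$. The assignment of the remaining sockets then stays uniform among those consistent with this
information. So $X$ is Markov, as in \cite{LMSS,AMRU,DM}.

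The selected check leads to a variable node of degree $i$ with probability $iV_i/N$. Each of the other $i-1$
edges of that node ends in a check of current degree one with probability $p_1=S/N$. In the standard
ensemble it ends in a check of current degree $j\ge2$ with probability $p_j=jR_j/N$. The counts change by
$O(1)$ during a step, which changes these probabilities by $O(1/n)$.

In the Poisson ensemble, the $T$ degrees that are at least two are distributed as i.i.d.\ Poisson$(\xi)$
variables, conditioned to be at least two and to have sum $H$. This holds for every $\xi>0$. Near
$\oz([0,\tm])$ the ratio $H/T$ lies in a compact subset of $(2,\infty)$. So we can choose $\xi$, as a smooth
function of $H/T$, such that the truncated variable has mean $H/T$. Applying (\ref{eq:llt}) to sums of $T-1$
and of $T$ terms gives
\[
\E[2R_2\mid T,H]=\frac{T\xi^2}{e^\xi-1-\xi}+O(1).
\]
Let $p_2$ be the main term divided by $N$. Let $p_3=H/N-p_2$ account for all degrees above two.

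A jump type is $k=(i;j_1,\dots,j_{i-1})$, and we set $\pi_k=(iV_i/n)\,p_{j_1}\cdots p_{j_{i-1}}$, regarded as a
function of $X/n$. All factors other than $p_1$ are smooth and positive near $\oz([0,\tm])$. We cut $\pi_k$ off
smoothly outside a small neighborhood. The increment $\bc\cdot\Delta_k$ is $-1$, plus the number of indices
$j_a=2$, minus the number of indices $j_a=1$. For $k=(i;2,\dots,2)$ with $i\ge3$ it is nonzero. This proves I
and II.

The $p_j$ sum to one. Hence the drift of $V_i$ is $-iV_i$, and the drift of $R$ is the one obtained by
deleting each check socket at rate $\sum_ii(i-1)V_i/N$. At $\oz_\epsilon(t)$ this rate is
$y\lambda'(y)/\lambda(y)=-\dot x/x$, and in the Poisson case $\xi=\dl x/\bar r$. Deleting sockets independently at
this rate carries the binomial or Poisson degrees with parameter $x(t)$ along the curve. This proves III.

At a critical point, $p_1=0$ and $p_2=x^*\rho'/y^*=\lambda/(y^*\lambda')$. Steps occur at rate $n\dl x^*y^*$. Each
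changes $S$ by $I-1$, where $I$ has generating function $s\mapsto\lambda(y^*(1-p_2+p_2s))/\lambda(y^*)$. Thus
$\E I=1$ and $\E(I-1)^2=\E[I(I-1)]=\lambda\lambda''/\lambda'^2$. This proves IV.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:init}]
Let $V$ be the vector of erased node counts under BEC$(\epsilon)$. Give the checks independent degrees,
binomial$(j,\epsilon)$ or Poisson$(\dl\epsilon/\bar r)$. Let $N'$ be the total degree and $R'$ the check
coordinates. Given $N'=N$, these degrees have the law of the true residual degrees when $N$ edges are erased.
Hence, on BEC$(\epsilon)$,
\begin{equation}\label{eq:init}
\prob\{X(0)=(\mathsf v,\mathsf r)\}=\prob\{V=\mathsf v\}\,
\frac{\prob\{N'=\sum_ii\mathsf v_i,\ R'=\mathsf r\}}{\prob\{N'=\sum_ii\mathsf v_i\}} .
\end{equation}
On BEC$(n,n\epsilon)$, restrict to $\sum_i\mathsf v_i=n\epsilon$ and divide by $\prob\{\sum_iV_i=n\epsilon\}$.

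Let $\Xi$ be any of $V$, $\sum_iV_i$, $N'$ and $(N',R')$. Grouping the nodes into identical blocks of bounded
size writes $\Xi$ as a sum of order $n$ i.i.d.\ vectors. The lattice condition holds. For $(N',R')$ this is seen
from a single check with degrees $0,\dots,\dr$, or $0,\dots,3$ in the Poisson case.

Let $s$ be a lattice point with $|s-\E\Xi|\le C\sqrt{n\ell}$. An exponential tilt of size $O(\delta)$ moves the
mean to $s$. Applying (\ref{eq:llt}) to the tilted law gives
\[
\prob\{\Xi=s\}=\det(2\pi n\mathsf V)^{-1/2}\,e^{-nI(s/n)}\,(1+O(\delta)).
\]
Here $n\mathsf V$ is the covariance of $\Xi$ at $\epsilon^*$, and $I$ is the Cram\'er rate function at $\epsilon$.
Since $|\epsilon-\epsilon^*|\le\delta$, Taylor's formula gives
\[
nI(s/n)=\frac1{2n}(s-\E\Xi)^T\mathsf V^{-1}(s-\E\Xi)+O(n\delta^3),
\]
and $n\delta^3=\eta$.

Substitute this into (\ref{eq:init}), and note that $\E N'=\sum_ii\,\E V_i$. Within distance $C\sqrt{n\ell}$ of
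$n\oz_\epsilon(0)$, the law of $X(0)$ is then $e^{O(\eta)}$ times the product of a Gaussian density in $\mathsf v$ and
a conditional Gaussian density in $\mathsf r$. This product is the density of $n\oz_\epsilon(0)+\sqrt nU_0$ for a
fixed centered Gaussian $U_0$. On BEC$(n,n\epsilon)$ it is a density on the hyperplane, which we parametrize by
omitting one $\mathsf v_i$.

Obtain $X_0'$ by rounding the free coordinates to the nearest integers. In the region considered, the density
varies by a factor $e^{O(\delta)}$ over a unit cube. So the laws of $X(0)$ and $X_0'$ have ratio $e^{O(\eta)}$ there.

For $C$ large, the complement of the region is negligible under both laws. For $X_0'$ this is a Gaussian tail
bound. For $X(0)$, first apply a Chernoff bound to $V$. For the remaining $\mathsf v$ the denominator in
(\ref{eq:init}) is at least $e^{-C'\ell}$, and a Chernoff bound for $R'$ with a larger constant finishes the
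proof. The extra division on BEC$(n,n\epsilon)$ costs only a factor $O(\sqrt n)$.
\end{proof}

\section{Proof of the Strong Approximation}\label{app:strong}

We prove Proposition~\ref{prop:strong} in three steps. The first is Kurtz's argument \cite{Kur} on a time grid.

\subsection{A Chain with Gaussian Steps}

By \cite{KMT}, see also \cite[Ch.~7, \S5]{EK}, a unit Poisson process $\Pi$ and a standard Brownian motion
$\mathcal W$ can be coupled so that, for $u_1\ge2$ and $s\ge0$,
\[
\prob\Big\{\sup_{u\le u_1}|\Pi(u)-u-\mathcal W(u)|>C\log u_1+s\Big\}\le Ce^{-cs}.
\]
Take one such pair for each jump type, independently of each other and of $U_0$. With suprema over
$u,u'\le Cn$,
\begin{equation}\label{eq:kmt}
\sup|\Pi_k(u)-u-\mathcal W_k(u)|\prec\ell,\qquad
\sup\frac{|\mathcal W_k(u)-\mathcal W_k(u')|}{\sqrt{1+|u-u'|}}\prec\sqrt\ell .
\end{equation}
Realize the decoder as $X(t)=X_0'+\sum_k\Delta_k\Pi_k(\Lambda_k(t))$, where $\Lambda_k(t)$ is the integrated rate of
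jump $k$ \cite[Ch.~6, \S4]{EK}. On the grid $t_j=j/n$ define $Z_0=n\oz_\epsilon(0)+\sqrt nU_0$ and, recursively,
\[
\Lambda_{k,j}=\sum_{i<j}\pi_k(Z_i/n)_+,\qquad
Z_j=Z_0+\sum_{i<j}f(Z_i/n)+\sum_k\Delta_k\mathcal W_k(\Lambda_{k,j}).
\]
The function $f$ is Lipschitz, and $Z_0-n\oz(0)\prec\sqrt{n\ell}$. By (\ref{eq:kmt}) and Gronwall's lemma,
\begin{equation}\label{eq:Zconc}
\max_{t_j\le\tm}|Z_j/n-\oz(t_j)|\prec\delta .
\end{equation}

Let $e(t)=|X(t)-Z_{\lfloor nt\rfloor}|$ and $I(t)=\int_0^te(s)\,ds$. Consider times up to the first of $\tf$, $\tm$ and
the exit of $X/n$ from $\mathcal U$. The true rates are nonnegative, so they are also within $O(1)$ of
$n\pi_k(X/n)_+$. Hence
\[
|\Lambda_k(t)-\Lambda_{k,\lfloor nt\rfloor}|\le C(1+I(t)),\qquad
\Big|\sum_k\Delta_k\Lambda_k(t)-\sum_{i<\lfloor nt\rfloor}f(Z_i/n)\Big|\le C(1+I(t)).
\]
By (\ref{eq:kmt}), outside a negligible event,
\[
e(t)\le C\ell+CI(t)+C\sqrt{\ell(1+I(t))}\le C'\ell+C'I(t).
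\]
Gronwall's lemma gives $e(t)\le C\ell$. In view of (\ref{eq:Zconc}), $X/n$ does not leave $\mathcal U$. This
proves part I, together with
\begin{equation}\label{eq:XZ}
\sup_{t\le\min(\tf,\tm)}|X(t)-Z_{\lfloor nt\rfloor}|\prec\ell .
\end{equation}

\subsection{Rotation of the Noise}

Condition on $U_0$ and on the pieces of the $\mathcal W_k$ used in the first $j$ steps. The processes
$\mathcal W_k(\Lambda_{k,j}+\cdot)-\mathcal W_k(\Lambda_{k,j})$ are then independent Brownian motions. This follows by
induction from the Markov property, since the lengths used in the next step are determined by the past.
Therefore
\[
Z_{j+1}=Z_j+f(Z_j/n)+\Sigma(Z_j/n)\,\xi_j,
\]
where each $\xi_j$ is a standard Gaussian vector independent of the past. Coordinates with rate zero are filled
with fresh Gaussians.

The matrix $\Sigma(\zeta)$ is not Lipschitz where $\bc\cdot\zeta=0$. To measure this, put
\[
\omega(t)=\frac{\delta}{\sqrt\delta+\min_i|t-t_i^*|}.
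\]
We have $|\sqrt{s_+}-\sqrt\sigma|\le\min(\sqrt{|s-\sigma|},|s-\sigma|/\sqrt\sigma)$ and
$\sigma(t)\ge c\min_i|t-t_i^*|^2$. Also $\sqrt{(s^p)_+}$ is locally Lipschitz for integers $p\ge2$. So
Lemma~\ref{lem:rates}.II gives
\[
\|\Sigma(\zeta)-\Sigma_t\|=O(\omega(t))\qquad\text{if }|\zeta-\oz(t)|=O(\delta).
\]
The \emph{length} of $\bp(\zeta)$ behaves better. Its square $\sum_k(\bc\cdot\Delta_k)^2\pi_k(\zeta)_+$ is Lipschitz,
and it is bounded away from zero on $\mathcal U$ by the same lemma. Hence $|\bp(\zeta)|-|\bp_t|=O(\delta)$.

Let $O_j$ be the rotation, in the plane spanned by $\bp(Z_j/n)$ and $\bp_{t_j}$, that takes the direction of the
first vector to that of the second. Take $O_j=I$ if they do not span a plane. Since $O_j$ is determined by the
past, the vectors $\xi_j'=O_j\xi_j$ are again standard Gaussian and independent of the past. We obtain
\begin{equation}\label{eq:Zrec}
Z_{j+1}=Z_j+f(Z_j/n)+(\Sigma_{t_j}+D_j)\,\xi_j',\qquad D_j=\Sigma(Z_j/n)O_j^T-\Sigma_{t_j}.
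\end{equation}
If $|Z_j/n-\oz(t_j)|\le C\delta$, then $\|O_j-I\|=O(\omega(t_j))$, and consequently
\begin{equation}\label{eq:D}
\|D_j\|=O(\omega(t_j)),\qquad |D_j^T\bc|=\big|\,|\bp(Z_j/n)|-|\bp_{t_j}|\,\big|=O(\delta).
\end{equation}
Using independent Brownian bridges, construct a Brownian motion $B$, independent of $U_0$, with
$B(t_{j+1})-B(t_j)=\xi_j'/\sqrt n$. This defines $U$.

\subsection{Linearization}

Let $\widehat Z_j=n\oz_\epsilon(t_j)+\sqrt nU(t_j)$. Use Lemma~\ref{lem:rates}.III, the bound
$\oz_\epsilon-\oz=O(\delta)$, (\ref{eq:modulus}), and the Lipschitz continuity of $A_t$ and $\Sigma_t$. They give,
uniformly in $j$,
\[
\widehat Z_{j+1}=\widehat Z_j+f(\oz(t_j))+A_{t_j}\big(\widehat Z_j/n-\oz(t_j)\big)+\Sigma_{t_j}\xi_j'+O_\prec(\ell/n).
\]
In (\ref{eq:Zrec}) expand $f$ around $\oz(t_j)$. By (\ref{eq:Zconc}) the remainder is $O_\prec(\ell/n)$. So
$\mathcal E_j=Z_j-\widehat Z_j$ satisfies $\mathcal E_0=0$ and
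\[
\mathcal E_{j+1}=(I+A_{t_j}/n)\,\mathcal E_j+D_j\xi_j'+O_\prec(\ell/n).
\]
It follows that
\begin{equation}\label{eq:duhamel}
\bc\cdot\mathcal E_j=\sum_{i<j}\bc^T\Phi_{j,i}D_i\,\xi_i'+O_\prec(\ell),
\end{equation}
with deterministic matrices $\Phi_{j,i}=I+O(t_j-t_i)$.

Fix $j$, and stop the sum at the first $i$ with $|Z_i/n-\oz(t_i)|>C\delta$. This changes it only on a negligible
event. The stopped sum is a martingale with conditionally Gaussian increments. If its coefficient vectors have
norms at most deterministic numbers $c_i$, it is $O_\prec\big((\ell\sum_ic_i^2)^{1/2}\big)$.

By (\ref{eq:D}) we can always take $c_i=C\omega(t_i)$. Then $\sum_ic_i^2=O(n\delta^{3/2})$, and (\ref{eq:duhamel}) is
$O_\prec(n^{1/8}\ell^{7/8})$.

Now suppose that $q=1$ and $|t_j-t^*|=O(\sqrt\delta)$. Then $t_j-t_i=O(\sqrt\delta+|t_i-t^*|)$, so by (\ref{eq:D})
\[
|\bc^T\Phi_{j,i}D_i|\le|D_i^T\bc|+C(t_j-t_i)\,\omega(t_i)=O(\delta).
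\]
Thus $\sum_ic_i^2=O(n\delta^2)=O(\ell)$, and (\ref{eq:duhamel}) is $O_\prec(\ell)$.

A union bound makes both estimates uniform in $j$. Finally, $\bc\cdot\widehat Z_j=\cS(t_j)+O(z^2)$, and by
(\ref{eq:modulus}) $\cS$ varies by $O_\prec(\sqrt\ell)$ between grid points. Together with (\ref{eq:XZ}) this proves
parts II and III. \qed

\section{Proof of Lemma \ref{lem:bm}}\label{app:bm}

Write $\mathcal X(\theta)=\theta^2/2+W(\theta)$.

\emph{Part I.} Take $\oT=\sup\{|\theta|:\mathcal X(\theta)\le x_0|\theta|\}$. Comparison with $\theta=0$ shows that it
bounds all minimizers. For $s\ge4x_0$, the event $\oT>s$ forces $|W(\theta)|\ge\theta^2/4$ for some $|\theta|\ge s$. The
reflection principle on the ranges $2^js\le|\theta|\le2^{j+1}s$ gives the tail bound. If $M>s$, then either
$\oT>\sqrt s$ or $\max_{|\theta|\le\sqrt s}|W(\theta)|>s$. This gives the bound for $M$.

\emph{Part II.} Let $\cR_\pm=-M\pm x\Theta-m(\pm x,0)$, so that $0\le\cR_\pm\le2x\oT$. Completing the square and using
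the stationarity of the increments of $W$ gives $\E m(\pm x,0)=-\Omega-x^2/2$. Hence $\cR:=\cR_++\cR_-$ has mean $x^2$.
For $|\psi|\le x$ the function $\varphi(\theta)=\psi_1\theta+\psi_2|\theta|$ is $x$-Lipschitz. Therefore
\begin{align*}
0\le-M+\varphi(\Theta)-m(\psi)&=\max_\theta\{\mathcal X(\Theta)-\mathcal X(\theta)+\varphi(\Theta)-\varphi(\theta)\}\\
&\le\max_\theta\{\mathcal X(\Theta)-\mathcal X(\theta)+x|\Theta-\theta|\}=\max(\cR_+,\cR_-)\le\cR .
\end{align*}

\emph{Part III.} Minimize $\mathcal X$ over finite grids that contain $0$ and increase to a dense set. Each such minimum
is a Lipschitz function of finitely many Gaussians. Its Malliavin derivative is, up to sign, the indicator of the
interval between $0$ and the minimizer. By part I and dominated convergence, the minima and minimizers converge in
$L^2$ to $-M$ and $\Theta$. The derivative operator is closed \cite[\S1.2]{Nua}, so $M$ has a derivative with mean
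square norm $\E|\Theta|$.

In terms of the Wiener chaos expansion $M=\sum_{p\ge0}M^{(p)}$, this says that
$\E|\Theta|=\sum_pp\,\|M^{(p)}\|_2^2$. Therefore
\[
\kappa=\sum_{p\ge2}(p-1)\,\|M^{(p)}\|_2^2\ge0 .
\]
If $\kappa=0$, then $M$ is Gaussian. Being nonnegative, it is then constant, which forces $\E|\Theta|=0$ and $M=0$.
This contradicts $\Omega>0$.

For the upper bound we use the known identity $\E\Theta^2=2\Omega/3$, see \cite{Jan}. To check it, note that Brownian
scaling gives, for $s>0$,
\[
\Omega s^{-1/3}=-\E\min_\theta\{s\theta^2/2+W(\theta)\}\ge\Omega-\tfrac12(s-1)\,\E\Theta^2 .
\]
Equality holds at $s=1$, so the derivatives agree there. Thus $\kappa\le\sqrt{2\Omega/3}<0.82<\Omega^2$. \qed

\section{Small Stopping Sets}

The following is a first moment estimate of the usual kind, cf.\ \cite{OVZ}. It concerns the original ensemble.

\begin{lemma}[Small Failures]\label{lem:small}
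Let $\gamma$ be small enough, and let $\epsilon$ be close enough to $\epsilon^*$. Failures on fewer than $\gamma\nu^*n$
bits contribute $O(1/n)$ to $\Pb$. If $\lambda'(0)=0$, their probability is $O(n^{-1/2})$.
\end{lemma}

\begin{proof}
By (\ref{eq:assume}) we can fix $\lambda_+>\epsilon^*\lambda'(0)$ and $\rho_+>\rho'(1)$ with $\lambda_+\rho_+<1$. Let
$E=\dl n$ and $1\le j\le c_0n$, with $c_0$ small.

Consider a given set of variable nodes with $j$ edges. It is a stopping set with probability at most
$j!\,(E-j)^{-j}$ times the coefficient of $s^j$ in
\[
\prod_{\text{checks}}\big((1+s)^{\deg}-s\deg\big)\qquad\text{or}\qquad\big(e^{\rho'(1)s}-\rho'(1)s\big)^{n\bar r},
\]
for the standard and the Poisson ensemble respectively. Both series have nonnegative coefficients and are at most
$\exp(\frac12E\rho'(1)s^2(1+Cs))$ for $0\le s\le1$. Taking $s^2=j/(E\rho'(1))$ and using Stirling's formula bounds the
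probability by $C\sqrt j\,(\rho_+j/(eE))^{j/2}$.

On either channel, $i$ given bits are all erased with probability at most $\epsilon^i$. So for every $s>0$ the expected
number of erased sets with $j$ edges is at most $s^{-j}e^{\epsilon nL(s)}$. We have
$nL(s)=\frac12E\lambda'(0)s^2+O(ns^3)$, and the choice $s^2=j/(\lambda_+E)$ bounds this number by
$(e\lambda_+E/j)^{j/2}$.

Hence the expected number of erased stopping sets with $j$ edges is at most $C\sqrt j\,(\lambda_+\rho_+)^{j/2}$. Each
has at most $j$ bits. Multiplying by $j/n$ and summing proves the first claim.

If $\lambda'(0)=0$, then $j\ge3$ and $L(s)\le s^3$ for $s\le1$. The choice $s^3=j/n$ now bounds the expected number of
erased stopping sets by $C\sqrt j\,(Cj/n)^{j/6}$. For $c_0$ small, the sum over $3\le j\le c_0n$ is $O(n^{-1/2})$.
\end{proof}

\end{document}
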